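\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\F}{\mathcal{F}}
\DeclareMathOperator{\FP}{\mathcal{FP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Fill}{fill}
\newcommand{\HF}{\mathbf{H}\mathfrak{F}}

\numberwithin{equation}{section}

\begin{document}

\title[Oligomorphic actions and cohomological dimension]{Stabilisers of oligomorphic actions \\ and cohomological dimension}
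\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier-Facio, Kropholler, Lyman and Zaremsky proved that if a group in Kropholler's class $\HF$ acts oligomorphically on an infinite set, then some finite subset has a stabiliser that is not of type $\FP_\infty$. We make this quantitative and extend it beyond $\HF$. If the group $G$ has cohomological dimension at most $d$ over some ring, or if $H^d(G;\Z G)\neq 0$, then some set of at most $d$ points has a stabiliser that is not of type $\FP_d$. Moreover, there are such sets of every positive size, with at most $d-1$ exceptions. The degree $d$ is optimal for every $d$, even among fundamental groups of compact non-positively curved cube complexes. We also show that a single point does not always suffice.
\end{abstract}

\maketitle

\section{Introduction}

Consider an action of a group $G$ on an infinite set $S$. It is called \emph{oligomorphic} \cite{cameron} when, for each $k$, the $k$-element subsets of $S$ fall into finitely many orbits. Fournier-Facio, Kropholler, Lyman and Zaremsky proved that if the action is oligomorphic and $G$ lies in Kropholler's class $\HF$ \cite{kropholler}, then the stabiliser of some non-empty finite subset is not of type $\FP_\infty$ \cite[Theorem~1.1]{FFKLZ}. Their proof applies the Kropholler--Mislin theorem \cite{KM} to the wreath product $\Z\wr_S G$. It bounds neither the size of the subset nor the degree in which finiteness fails. Here we bound both, and show that the bound on the degree is the best possible.

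Throughout, $R$ is a non-zero commutative ring and $\cd_R$ denotes cohomological dimension over $R$. A group $G$ is of \emph{type $\FP_n(R)$} if the trivial $RG$-module $R$ has a free resolution that is finitely generated in degrees at most $n$. Type $\FP_n$ means $\FP_n(\Z)$, and implies $\FP_n(R)$ for all $R$. It follows from \emph{type $\F_n$}, the existence of a classifying space with finite $n$-skeleton. None of these properties distinguishes the setwise from the pointwise stabiliser of a finite set.

\begin{theorem}\label{thm:main}
Let $G$ be a group acting oligomorphically on an infinite set $S$, and let $d\geq 1$. Suppose that $\cd_R G\leq d$, or that $H^d(G;RG)\neq 0$, or that $G$ is not of type $\FP_d(R)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any integers $1\leq k_1<\dots<k_d$, there are an index $j$ and a $k_j$-element subset of $S$ whose stabiliser is not of type $\FP_{d+1-j}(R)$.
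\item There is a finite set $A\subseteq S$ such that no finite set containing $A$ has a stabiliser of type $\FP_d(R)$.
\end{enumerate}
\end{theorem}

Taking $k_j=j$ gives a non-empty set of at most $d$ points whose stabiliser is not of type $\FP_d(R)$. Letting the $k_j$ vary shows that there are such sets of every positive size, with at most $d-1$ exceptions.

Every group in $\HF$ satisfies the hypothesis for some $d$ and $R$. So we obtain the following strengthening of \cite[Theorem~1.1]{FFKLZ}, and of \cite[Corollary~2.2]{FFKLZ}, which finds stabilisers not of type $\FP_\infty$ in infinitely many sizes.

\begin{corollary}\label{cor:HF}
For every group $G$ in $\HF$ there is an integer $d$ with the following property. For any oligomorphic action of $G$ on an infinite set, and all but at most $d-1$ integers $k\geq1$, some $k$-element subset has a stabiliser that is not of type $\FP_d$. The same holds for every finite subset containing a certain finite set.
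\end{corollary}

The theorem also applies to groups of type $\FP_\infty$ outside $\HF$. For instance, let $G$ be the double of Thompson's group $F$ along an infinite cyclic subgroup. Since $F$ is of type $\FP_\infty$ with $H^*(F;\Z F)=0$ \cite{BG}, the Mayer--Vietoris sequence gives $H^2(G;\Z G)\neq0$, and we may take $d=2$.

\medskip

\textbf{A vanishing theorem.} We deduce Theorem~\ref{thm:main} from a statement that has no hypothesis on the group.

\begin{theorem}\label{thm:vanishing}
Let $G$ be a group acting on an infinite set $S$, let $d\geq0$, and let $1\leq k_1<\dots<k_{d+1}$. Suppose that, for each $j$, there are finitely many orbits of $k_j$-element subsets, and that their stabilisers are of type $\FP_{d+1-j}(R)$. Then $G$ is of type $\FP_d(R)$, and $H^i(G;M)=0$ for every free $RG$-module $M$ and every $i\leq d$.
\end{theorem}

The first conclusion is a variant of Brown's criterion \cite[Proposition~1.1]{brown}, and the content lies in the second. For the action of $F$ on the dyadic rationals in $(0,1)$, it recovers the vanishing theorem of Brown and Geoghegan quoted above.

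\medskip

\textbf{Sharpness.} One might hope to lower the degree in Theorem~\ref{thm:main}, at least for groups with a finite classifying space. This is impossible in every dimension.

\begin{theorem}\label{thm:sharp}
For every $d\geq1$ there is a compact non-positively curved cube complex of dimension $d$ whose fundamental group acts oligomorphically on an infinite set, with the stabiliser of every finite subset of type $\F_{d-1}$.
\end{theorem}

So, for every $R$ and $d$, the hypothesis $\cd_RG\leq d$ does not force any stabiliser to fail $\FP_{d-1}(R)$. Two cases of this were available before. For $R=\Q$ one can use Houghton's groups, as discussed in \cite[Section~1]{FFKLZ}, but these have unbounded torsion and are not of type $\FP_\infty$. For $d=2$ one can apply the Rips construction \cite{rips} to $F$, an idea of Cornulier \cite[Section~3.1]{cornulier}.

One might also hope that the stabiliser of a single point always fails to be of type $\FP_\infty$. This is false as well. Recall that an action is \emph{highly transitive} if it is transitive on $k$-tuples of distinct points for all $k$.

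\begin{theorem}\label{thm:point}
There is a group with a finite $2$-dimensional classifying space that acts highly transitively on an infinite set, with point stabilisers that are free of finite rank. For this action, no finite set of at least two points has a finitely generated stabiliser.
\end{theorem}

Thus for $d=2$ the bounds on the number of points and on the number of exceptional sizes are attained too. For $d\geq 3$ we do not know whether these two bounds are optimal; see Question~\ref{question}.

\medskip

\textbf{Wreath products and twisted Brin--Thompson groups.} By \cite[Theorem~1.2]{FFKLZ}, if $G\in\HF$ and $B$ and $S$ are infinite, then neither the wreath product $B\wr_SG=(\bigoplus_SB)\rtimes G$ nor the twisted Brin--Thompson group $SV_G$ of Belk and Zaremsky \cite{BZ} is of type $\FP_\infty$. We can now name a degree.

\begin{corollary}\label{cor:wreath}
Let $G$ be a group with $\cd_\Q G\leq d$, acting on an infinite set $S$. Then $B\wr_SG$ is not of type $\FP_{d+1}$ for any infinite group $B$. If the action is faithful, then $SV_G$ is not of type $\FP_{d+1}$ either. On the other hand, for each $d\geq1$ there are such $G$ and $S$ for which $\Z\wr_SG$ is of type $\F_d$.
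\end{corollary}

This applies to the finitely presented simple groups $SV_G$ built from Burger--Mozes groups in \cite[Corollary~1.6]{FFKLZ}, with $d$ the virtual cohomological dimension of $G$.

\section{Vanishing of cohomology}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:vanishing} and of the two corollaries. We build a resolution in which each generator is supported on a finite subset of $S$. A finitely supported cocycle then involves only finitely many points of $S$, and the resolution can be pushed off these points by a bounded homotopy.

By an \emph{augmented complex} we mean a chain complex $C$ with $C_{-1}=R$ and $C_q=0$ for $q<-1$.

\begin{lemma}\label{lem:resolution}
Under the hypotheses of Theorem~\ref{thm:vanishing}, there is an augmented complex $C$ of $RG$-modules with the following structure. For $q\geq0$, the module $C_q$ has an $R$-basis $B_q$ that is permuted freely by $G$. Each $b\in B_q$ has a non-empty finite support $\supp(b)\subseteq S$, with $\supp(gb)=g\supp(b)$. Moreover:
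\begin{enumerate}[label=\textup{(\alph*)}]
\item For $U\subseteq S$, the span $C(U)$ of $C_{-1}$ and of all $b$ with $\supp(b)\subseteq U$ is a subcomplex.
\item For $q\leq d$, the set $B_q$ consists of finitely many orbits.
\item If $|U|\geq k_{d+1}$, then $H_q(C(U))=0$ for all $q<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct complexes $C^0\subseteq C^1\subseteq\dots\subseteq C^{d+1}=C$ satisfying (a) and (b). All supports in $C^j$ will have size in $\{k_1,\dots,k_j\}$, and $C^j(A)$ will be exact whenever $|A|\in\{k_1,\dots,k_j\}$. Let $C^0$ be $R$ in degree $-1$.

We first observe that these properties imply the following.
\begin{itemize}
\item[$(*)$] If $U$ is finite and $|U|\geq k_j$, then the homology of $C^j(U)$ is concentrated in degree $j-1$, where it is a free $R$-module of finite rank.
\end{itemize}
For $j=0$ this holds for every $U$. For $j\geq1$, let $\mathcal P$ be the poset of subsets of $U$ with size in $\{k_1,\dots,k_j\}$. For $q\geq0$, the functor $A\mapsto C^j_q(A)$ on $\mathcal P$ is a direct sum of representable functors, one for each basis element supported in $U$. By exactness of the $C^j(A)$, these functors form a projective resolution of the constant functor $R$. Its colimit is the non-negative part of $C^j(U)$. The derived colimits of the constant functor are the homology groups of the order complex, so $H_*(C^j(U))\cong\widetilde H_*(\mathcal P;R)$. Finally, $\mathcal P$ is a rank-selected subposet of a Boolean lattice, so it is shellable \cite[Theorem~4.1]{bjorner80}. Hence it is homotopy equivalent to a finite, possibly trivial, wedge of $(j-1)$-spheres. This proves $(*)$.

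Now suppose that $C^{j-1}$ has been constructed. Let $A$ be one of finitely many orbit representatives of $k_j$-element subsets, and let $H$ be its setwise stabiliser. By $(*)$, the only homology of $C^{j-1}(A)$ is an $RH$-module $M$ in degree $j-2$, which is free of finite rank over $R$. Tensoring $M$ with a suitable free resolution of $R$, with the diagonal action, gives a free $RH$-resolution $P\to M$ that is finitely generated in degrees at most $d+1-j$. The identity of $M$ lifts to a chain map $\alpha$, with $\alpha(P_q)\subseteq C^{j-1}_{q+j-2}(A)$, which induces an isomorphism in homology.

For each $q\geq 0$, adjoin $RG\otimes_{RH}P_q$ to $C^{j-1}$ in degree $q+j-1$, and set
\[
\partial(g\otimes x)=g\alpha(x)-g\otimes\partial x,
\]
where $\partial x=0$ if $q=0$. The new basis elements are the $g\otimes x$ with $g\in G$ and $x$ in a fixed $RH$-basis of $P_q$, and we set $\supp(g\otimes x)=gA$. Doing this for each representative $A$ defines $C^j$. Properties (a) and (b) persist. The complex $C^j(A)$ is the mapping cone of $\alpha$, so it is exact, and nothing has changed for sets of size less than $k_j$.

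This completes the construction. Property (c) follows from $(*)$ for finite $U$, and by taking unions for infinite $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $C$ be as in Lemma~\ref{lem:resolution}. Then $C_d\to\dots\to C_0\to R\to0$ is a partial resolution by finitely generated free modules, so $G$ is of type $\FP_d(R)$. By finite generation, it suffices to prove the vanishing for $M=RG$. For $0\leq q\leq d$, taking the coefficient of $1\in G$ identifies $\Hom_{RG}(C_q,RG)$ with the $R$-linear maps $C_q\to R$ that are \emph{finitary}, meaning zero on all but finitely many elements of $B_q$.

Let $i\leq d$. A class in $H^i(G;RG)$ is represented by a finitary map $f\colon C_i\to R$ that vanishes on $\ker\partial$. Let $K\subseteq S$ be the finite union of the supports of those $b\in B_i$ with $f(b)\neq0$. Since supports are non-empty, $f$ vanishes on $C_i(S\setminus K)$.

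Call an $R$-linear map $\psi\colon C_q\to C_r$ \emph{bounded} if $\{g^{-1}\psi(gc)\mid g\in G\}$ is finite for every $c\in C_q$. For $q\geq 0$ it is enough to check this on orbit representatives in $B_q$. If $0\leq q\leq d$ and $\psi\colon C_q\to C_i$ is bounded, then $f\psi$ is finitary. Indeed, $B_q$ has finitely many orbits, and for a fixed $c\in C_i$ we have $f(gc)=0$ for all but finitely many $g$, because $G$ acts freely on $B_i$.

To each basis element $b$ assign a finite set $U(b)\subseteq S$ such that
\[
|U(b)|\geq|K|+k_{d+1},\qquad U(gb)=gU(b),\qquad U(b')\subseteq U(b)\text{ if $b'$ occurs in $\partial b$}.
\]
This can be done by induction on the degree, since $S$ is infinite and the action on the basis is free. For each $U\subseteq S$ with $|U|\geq k_{d+1}$, and each cycle $z$ of $C(U)$ of degree less than $d$, use (c) to fix a chain $\Fill(U,z)\in C(U)$ with boundary $z$.

We now define $R$-linear maps $\phi\colon C_q\to C_q$ for $q\leq d$ and $\eta\colon C_q\to C_{q+1}$ for $q<d$ such that
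\begin{equation}\label{eq:homotopy}
\phi(b)\in C(U(b)\setminus K)\text{ for all basis elements }b,\qquad \partial\phi=\phi\partial,\qquad \partial\eta=1-\phi-\eta\partial.
\end{equation}
On $C_{-1}$ put $\phi=1$ and $\eta=0$. For an orbit representative $b\in B_q$ and $g\in G$, put
\begin{align*}
\phi(gb)&=g\Fill\bigl(U(b)\setminus g^{-1}K,\ g^{-1}\phi(g\partial b)\bigr),\\
\eta(gb)&=g\Fill\bigl(S,\ b-g^{-1}\phi(gb)-g^{-1}\eta(g\partial b)\bigr).
\end{align*}
By \eqref{eq:homotopy} in degree $q-1$, the chain filled in the first line is a cycle of $C(U(b)\setminus g^{-1}K)$. So $\phi$ is defined in degree $q$, and it follows that $1-\phi-\eta\partial$ sends $C_q$ to cycles. Hence the second line makes sense if $q<d$, and \eqref{eq:homotopy} holds in degree $q$.

Both maps are bounded, by induction on $q$. Indeed, $U(b)$ has only finitely many subsets, so as $g$ varies the arguments of $\Fill$ take only finitely many values.

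Since $f$ vanishes on cycles and $f\phi=0$, we have $f=f\eta\partial$. If $i=0$, this says that $f=0$. If $i>0$, it says that $f$ is the coboundary of the finitary map $f\eta$.
\end{proof}

We will use the standard fact that if $m=\cd_RG$ is finite, then $H^m(G;M)\neq0$ for some free module $M$. This holds because the functor $H^m(G;-)$ is non-zero and right exact.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) fails, then Theorem~\ref{thm:vanishing} applies with $k_{d+1}=k_d+1$. Its conclusion contradicts each of the three alternative hypotheses on $G$.

For (ii), let $m$ be the least integer such that some finite set $A$ has a stabiliser that is not of type $\FP_m(R)$. By (i) we have $1\leq m\leq d$. Suppose that some finite set $A'\supseteq A$ has a stabiliser of type $\FP_m(R)$. Let $H'\leq H$ be the pointwise stabilisers of $A'$ and $A$, and let $\Omega=H/H'$, which is an $H$-orbit of tuples in $S$. Since $H$ is also oligomorphic, it has finitely many orbits on each $\Omega^{q+1}$. The stabilisers are pointwise stabilisers in $G$ of finite sets, so they are of type $\FP_{m-1}(R)$, and for $q=0$ they are of type $\FP_m(R)$. Therefore, in the standard resolution
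\[
\cdots\to R[\Omega^2]\to R[\Omega]\to R\to0,
\]
the $RH$-module $R[\Omega^{q+1}]$ is of type $\FP_{m-q}$ for $0\leq q\leq m$. As in \cite[Proposition~1.1]{brown}, this implies that $H$ is of type $\FP_m(R)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HF}]
If $G$ is not of type $\FP_d$ for some $d$, apply Theorem~\ref{thm:main} with $R=\Z$. Otherwise $G$ is a group of type $\FP_\infty$ in $\HF$, so it has a finite-dimensional classifying space for proper actions \cite[Theorem~A]{KM}. Then $\cd_\Q G$ is finite, and we apply Theorem~\ref{thm:main} with $R=\Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wreath}]
We use the criterion of Bartholdi--Cornulier--Kochloukova \cite{BCK}, as extended in \cite[Theorem~A.5]{FFKLZ}. For infinite $B$, the group $B\wr_SG$ is of type $\FP_n$ if and only if $B$ and $G$ are, and for $1\leq j\leq n$ the action on $S^j$ has finitely many orbits and stabilisers of type $\FP_{n-j}$. For $n=d+1$ this gives the hypotheses of Theorem~\ref{thm:vanishing} with $k_j=j$ and $R=\Q$, contradicting $\cd_\Q G\leq d$.

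If $SV_G$ were of type $\FP_{d+1}$, then so would be $\Z\wr_SG$. Indeed, the latter is a quasi-retract of the former \cite[Section~2]{zaremsky}, and quasi-retracts inherit type $\FP_n$ \cite{alonso}.

The last assertion follows from Theorem~\ref{thm:sharp} and the version of the criterion in which $B$, $G$ and $B\wr_SG$ are of type $\F_n$ \cite[Corollary~A.7]{FFKLZ}.
\end{proof}

\section{Groups attaining the bound}

We now prove Theorem~\ref{thm:sharp}. Fix $d\geq1$, and let $S$ be the set of dyadic rationals in $(0,1)$, on which Thompson's group $F$ acts oligomorphically \cite[Lemma~4.2]{CFP}. Our group will act on $S$ through a surjection onto $F$. As in the complexes of Farley \cite{farley} and Abrams--Ghrist \cite{AG}, cubes will be spanned by commuting local moves. The stabilisers will be analysed by Bestvina--Brady Morse theory \cite{BB}.

\subsection{Trees and rotations}

Let $T_0$ be the rooted binary tree with node set $S$ and root $1/2$, in which $a/2^m$ (for $a$ odd) has left child $(2a-1)/2^{m+1}$ and right child $(2a+1)/2^{m+1}$. By a \emph{tree} we mean a translate $T=gT_0$ with $g\in F$. Thus $F$ acts freely and transitively on the set of trees. The \emph{position} of $s\in S$ in $T=gT_0$ is $g^{-1}s$.

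Let $I_T(z)$ consist of the node $z$ and all its descendants. This is an interval of $S$. For an edge $e$ with upper (parent) endpoint $z$, put $I_T(e)=I_T(z)$. The depths of a node $s$ and of an edge $e$ are
\[
\depth_T(s)=|\{z\neq s\mid s\in I_T(z)\}|,\qquad \depth_T(e)=|\{z\notin e\mid e\subseteq I_T(z)\}|.
\]

Let $e=\{x,y\}$ be an edge of $T$ with $x<y$. Writing each node between its left and right subtrees, the subtree on $I_T(e)$ has one of the two forms
\[
(A\,x\,B)\,y\,C\qquad\text{and}\qquad A\,x\,(B\,y\,C).
\]
The \emph{rotation at $e$} replaces one form by the other. It is a \emph{right} rotation if it goes from the first to the second, and a \emph{left} rotation otherwise. On positions, a right rotation acts by a rescaled copy of the standard generator of $F$ that sends $1/4$ to $1/2$ and $1/2$ to $3/4$. So the result is again a tree. The position of every node in $I_T(e)$ strictly increases, and all other positions are unchanged. The two standard generators of $F$ correspond to rotations at edges of depth at most $1$, so such rotations connect any two trees.

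The rotation at $e$ changes $I_T(z)$ only for $z\in e$, and the two new sets are determined by the two old ones. Edges disjoint from $e$ remain edges. Hence rotations at pairwise disjoint edges commute. Moreover, any quantity that counts the nodes $z$ satisfying some condition on $(z,I_T(z))$ is \emph{additive}: its change under several such rotations is the sum of the individual changes. In particular, depths are additive.

For disjoint edges $e$ and $f$ of $T$, let $\delta(e,f)\in\{-1,0,1\}$ be the change in the depth of $f$ under the rotation at $e$. This number changes sign if we first rotate at $e$. By additivity, it is unchanged if we first rotate at $f$, or at an edge disjoint from $e$ and $f$. The rotation at $e$ does not change the depth of $e$.

\subsection{The cube complex}

Put $D=16d^2$. To obtain a cocompact complex, we only rotate at depth at most $D$. On its own this restriction would violate the flag condition, since several rotations could together push an edge too deep. We therefore divide the spare depth of each edge into $d$ separate allowances.

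\begin{definition}
A \emph{move} at a tree $T$ is a triple $(e,i,u)$, where $e$ is an edge of $T$, $i\in\{1,\dots,d\}$ is a \emph{colour}, and $u\in\Z_{\geq0}^d$ satisfies
\[
\depth_T(e)+u_1+\dots+u_d=D.
\]
Two moves $(e,i,u)$ and $(f,j,v)$ at $T$ are \emph{compatible} if
\[
e\cap f=\emptyset,\qquad i\neq j,\qquad v_i\geq\delta(e,f),\qquad u_j\geq\delta(f,e).
\]
\end{definition}

We define a cube complex $Y$ whose vertices are the trees. Each move $m=(e,i,u)$ at $T$ gives an edge of $Y$ from $T$ to the tree $T'$ obtained by rotating at $e$. The same triple is a move at $T'$, and gives the same edge in reverse. If $(f,j,v)$ is compatible with $m$, then subtracting $\delta(e,f)$ from $v_i$ yields a move at $T'$, which we call its \emph{transport} along $m$.

The transport is compatible with $m$ at $T'$. Indeed, the first inequality becomes $v_i-\delta(e,f)\geq-\delta(e,f)$, and the second is unchanged. Transporting back returns the original move. If two moves are compatible with each other and with $m$, then their transports are compatible with each other, because their inequalities do not involve the $i$th coordinate. Finally, transports along compatible moves commute.

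It follows that any $r$ pairwise compatible moves at $T$, together with their iterated transports, form the $1$-skeleton of an $r$-cube, and that the same $1$-skeleton is obtained by starting from any of its vertices. We fill in each of these with one cube. This defines $Y$.

The link of $T$ in $Y$ is the flag complex of the compatibility relation on the finite set of moves at $T$. So $Y$ is non-positively curved, by Gromov's link condition. It is connected, and it has dimension at most $d$ because compatible moves have different colours. The group $F$ is torsion-free and acts freely and transitively on the vertices, so it acts freely and cocompactly on $Y$. Let
\[
G=\pi_1(F\backslash Y).
\]
Then $G$ surjects onto $F$, so it acts oligomorphically on $S$. The stabiliser in $G$ of a finite set $\sigma\subseteq S$ is the fundamental group of the aspherical complex $F_\sigma\backslash Y$, where $F_\sigma$ is the stabiliser in $F$.

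\subsection{A height function}

Fix a finite set $\sigma\subseteq S$ of size $k\geq1$. For a tree $T$, consider the finite set
\[
\Lambda(T)=\{z\in S\mid I_T(z)\cap\sigma\neq\emptyset\}.
\]
Among the $k+1$ components of $(0,1)\setminus\sigma$, take the leftmost of those containing the most points of $\Lambda(T)$. Let $\tau(T)$ be the set of its endpoints that lie in $\sigma$. This has one or two elements, and depends only on $\Lambda(T)$. Let $\ell(T)$ be the sum of the depths of the points of $\tau(T)$, and let $p(T)$ be the sum of the positions of the points of $\sigma$. The \emph{height} of $T$ is
\[
h(T)=\bigl(|\Lambda(T)|,\ \ell(T),\ p(T)\bigr),
\]
ordered lexicographically. It is $F_\sigma$-invariant.

For each $N$, the trees with $|\Lambda(T)|\leq N$ form finitely many $F_\sigma$-orbits. Indeed, the orbit of such a tree $gT_0$ is determined by $g^{-1}\sigma$, which consists of nodes of depth less than $N$ in $T_0$.

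Call a move $(e,i,u)$ at $T$ \emph{level} if $I_T(e)\cap\sigma=\emptyset$. This property is invariant under transport. Level moves preserve $h$, while all other moves change $p$. Call a move \emph{descending} if it lowers $h$.

\begin{lemma}\label{lem:top}
Let $T$ be a vertex of a cube of $Y$, and suppose that each move spanning the cube at $T$ is level or descending. Then the vertices of maximal height in the cube are exactly those of the face spanned by the level moves at $T$.
\end{lemma}

\begin{proof}
First note that a rotation that preserves $|\Lambda|$ preserves $\Lambda$. It suffices to consider a right rotation, where $I_T(x)$ grows and $I_T(y)$ shrinks. If $x$ entered $\Lambda$ and $y$ left it, then $\sigma$ would miss both $A\,x\,B$ and $B\,y\,C$. It would then miss $I_T(e)$, and $\Lambda$ would not change at all.

Performing only level moves preserves $h$. Now perform a set $J$ of the given moves, not all level. None of them raises $|\Lambda|$, so if one lowers it, then $h$ drops by additivity. Otherwise each preserves $\Lambda$, hence so do all of them together, and $\tau$ does not change. In that case none of them raises $\ell$, and if one lowers it, then $h$ again drops by additivity. In the remaining case each non-level move in $J$ lowers $p$, so it is a left rotation. It stays a non-level left rotation under transport, so performing $J$ lowers $p$, and hence $h$.
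\end{proof}

Applying this at a vertex of maximal height shows that the highest vertices of any cube span a face. We call it the \emph{top face}. Put $N=k+2D(k+1)$.

\begin{lemma}\label{lem:many}
Suppose that $|\Lambda(T)|\geq N$. Given at most $d^2$ moves at $T$, none of colour $i$, there is a descending move of colour $i$ that is compatible with each of them.
\end{lemma}

\begin{proof}
The component of $(0,1)\setminus\sigma$ that defines $\tau(T)$ contains at least $2D$ points $z\in\Lambda(T)$. For each of these, $I_T(z)$ is an interval that contains $z$ and meets $\sigma$, so it meets $\tau(T)$. Hence some $s\in\tau(T)$ has depth at least $D$. Let $z_0,z_1,\dots,z_D$ be the beginning of the path from the root to $s$.

Let $W$ consist of $\tau(T)$ and the endpoints of the edges of the given moves, so $|W|\leq2d^2+2$. The sets $I_T(z_t)\setminus I_T(z_{t+3})$, for $t=0,3,\dots,6d^2+6$, are pairwise disjoint and there are $2d^2+3$ of them. Fix $t$ for which this set misses $W$. Among the three steps from $z_t$ to $z_{t+3}$, there are two consecutive ones that are not of the form (left, right). Say they pass through $z_r,z_{r+1},z_{r+2}$, and let $e=\{z_r,z_{r+1}\}$.

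Each point of $W$ lies either outside $I_T(e)$ or inside $I_T(z_{r+2})$, and $s$ is of the second kind. The rotation at $e$ preserves the depths of points of the first kind. If the two steps have the same direction, it lowers the depths of points of the second kind by one. If the steps are (right, left), it preserves these depths and is a left rotation, so it lowers $p$. Both endpoints of $e$ already lie in $\Lambda(T)$, so $\Lambda$ shrinks or stays the same. In all cases $h$ drops.

We have also shown that the edge $f$ of each given move is disjoint from $e$ and satisfies $\delta(e,f)\leq0$. Since $\depth_T(e)\leq6d^2+7\leq D-d$, there is a move $(e,i,u)$ with all $u_j\geq1$. This move is as required.
\end{proof}

We use the convention that $(-1)$-connected means non-empty, and that every complex is $(-2)$-connected.

\begin{lemma}\label{lem:connected}
Let $L$ be a finite flag complex whose vertices are divided into $r\geq0$ classes, with no edges inside a class. Suppose that, for each class, every set of at most $r^2$ vertices outside it has a common neighbour in it. Then $L$ is $(r-2)$-connected.
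\end{lemma}

\begin{proof}
The hypothesis for the empty set says that each class is non-empty, which settles $r\leq1$. Let $r\geq2$. The stars of the vertices in the last class are contractible and cover $L$. For $2\leq q\leq r$, the intersection of $q$ of them is the full subcomplex on the common neighbours of their centres. Since $(r-1)^2+q\leq r^2$, it satisfies the hypothesis with $r-1$ classes. By induction it is $(r-3)$-connected, and in particular non-empty.

So any $r$ or fewer vertices of the nerve span a simplex, and the nerve is $(r-2)$-connected. Also, for all $q\geq 1$, every non-empty $q$-fold intersection is $(r-1-q)$-connected. Under this condition, the nerve theorem \cite[Theorem~10.6]{bjorner95} says that $L$ is $(r-2)$-connected if and only if the nerve is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $d=1$ there is nothing left to prove, so let $d\geq2$. The group $G$ itself has a finite classifying space. Let $\sigma$ be as above, and let $Y_0\subseteq Y$ be the full subcomplex on the trees with $|\Lambda(T)|<N$. Then $F_\sigma\backslash Y_0$ is finite.

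To a cube with top face $c$ assign the value $(h(c),\dim c)$, ordered lexicographically. Each value has only finitely many predecessors. We build $Y$ from $Y_0$ by adding the remaining cubes in increasing order of value.

Consider a top face $c$ outside $Y_0$, of dimension $t$, and choose a vertex $T$ of $c$. Let $L$ be the flag complex of descending moves at $T$ that are compatible with the $t$ moves spanning $c$. By Lemma~\ref{lem:top}, the cubes with top face $c$ are the $c\times[0,1]^J$, where $J$ is a possibly empty simplex of $L$. A face of such a cube either contains $c$ or has smaller value. Hence adding these cubes amounts to attaching a cone along a map from the join $\partial c*L$, and this happens independently for different $c$ of the same value.

The vertices of $L$ are divided into $d-t$ classes by the colours that do not occur in $c$. Since $t+(d-t)^2\leq d^2$, Lemmas~\ref{lem:many} and~\ref{lem:connected} show that $L$ is $(d-t-2)$-connected. So $\partial c*L\cong S^{t-1}*L$ is $(d-2)$-connected.

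Therefore the pair $(Y,Y_0)$ is $(d-1)$-connected, and so is its quotient by $F_\sigma$. A classifying space for the stabiliser $\pi_1(F_\sigma\backslash Y)$ can thus be obtained from the finite complex $F_\sigma\backslash Y_0$ by attaching cells of dimension at least $d$. So this stabiliser is of type $\F_{d-1}$. Finally, Theorem~\ref{thm:main} shows that the dimension of $F\backslash Y$ cannot be less than $d$.
\end{proof}

\section{Point stabilisers}

Rubinstein and Wang \cite{RW} constructed a surface subgroup of infinite index in a graph manifold group, which Niblo and Wise \cite{NW} showed to have finitely many double cosets; see \cite[Section~3.1]{cornulier}. Our example is in the same spirit, with Thompson's group $V$ providing high transitivity.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $P$ be a partition of $\Z$ into finitely many classes $r+2^m\Z$, where $0\leq r<2^m$ and $m$ may depend on the class. Let $c_P$ be the permutation of $\Z$ that adds $2^m$ on the class $r+2^m\Z$. The group $\langle c_P\rangle$ is infinite cyclic and acts freely, with finitely many orbits.

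Identify the Cantor set with the $2$-adic integers. Then $V$ preserves $\Z$, and each $v\in V$ maps the classes of one such partition $P$ to those of another one $P'$, by maps of the form $r+2^mq\mapsto r'+2^{m'}q$. In particular $vc_Pv^{-1}=c_{P'}$. The group $V$ is finitely generated \cite{CFP}. Choose generators $v_1,\dots,v_n$, with corresponding partitions $P_i$ and $P_i'$, and let $M$ be the largest modulus occurring in these partitions. Translation by $M$ commutes with every $c_{P_i}$ and $c_{P_i'}$. Hence the group
\[
G=\langle z,\,a_i,\,b_i,\,t_i\ (1\leq i\leq n)\mid [z,a_i]=[z,b_i]=1,\ t_ia_it_i^{-1}=b_i\rangle
\]
acts on $\Z$, with $z$ acting as translation by $M$, and $a_i,b_i,t_i$ acting as $c_{P_i},c_{P_i'},v_i$.

The action is highly transitive. Indeed, a power of $z$ moves any two given tuples into $\{0,\dots,2^m-1\}$ for some $m$, and $V$ induces every permutation of this set.

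The presentation exhibits $G$ as the fundamental group of a finite graph of groups. The vertex groups are $\langle z\rangle\cong\Z$ and $\langle z,a_i\rangle\cong\langle z,b_i\rangle\cong\Z^2$, and the edge groups are copies of $\langle z\rangle$ and the $\langle a_i\rangle$. So $G$ has a finite $2$-dimensional classifying space.

Each edge group acts on $\Z$ freely and with finitely many orbits. Therefore a point stabiliser $H$ acts on the Bass--Serre tree with trivial edge stabilisers and finitely many orbits of edges. Each vertex stabiliser in $H$ is a subgroup of $\Z$ or $\Z^2$ that meets an infinite cyclic subgroup trivially, so it is trivial or infinite cyclic. Thus $H$ is free of finite rank.

Finally, let $k\geq2$, and apply Theorem~\ref{thm:main}(i) with $R=\Z$, $d=2$, $k_1=1$ and $k_2=k$. Since $H$ is of type $\FP_2$, some $k$-element set has a stabiliser that is not finitely generated. By high transitivity, this holds for all $k$-element sets.
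\end{proof}

\subsection{The number of points}

Theorem~\ref{thm:main} shows that $d$ points always suffice in dimension $d$, and Theorem~\ref{thm:point} shows that one point does not. We leave open whether the number of points has to grow with the dimension.

\begin{question}\label{question}
Given $k\geq2$, is there a group $G$ in $\HF$ acting oligomorphically on an infinite set, such that all subsets of size at most $k$ have stabilisers of type $\FP_\infty$?
\end{question}

By Theorem~\ref{thm:main}, any such group satisfies $\cd_\Q G\geq k+1$.

\end{document}
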